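\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{Graph braid groups and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which graphs have a formal configuration space of $n$
points, for $n\ge4$ in the unordered case and for $n\ge5$ in the
ordered case. The unordered space is formal exactly when its
fundamental group is a right-angled Artin group. The ordered space is
formal exactly when the graph has at most one vertex of valency
$\ge3$. In all other cases even the fundamental group fails to be
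1-formal. If some circle of the graph passes through two vertices of
valency $\ge3$, we also show that the graded Lie algebra of the
$n$-braid group needs a defining relation of degree at least $n-2$.
\end{abstract}

\maketitle

\section{Introduction}
A space is \emph{formal} if its rational de Rham algebra is
quasi-isomorphic to its cohomology ring. The fundamental group of a
formal space is \emph{1-formal}, that is, its Malcev Lie algebra has
a quadratic presentation \cite{Su}. Configuration spaces are a
classical test case. Those of Euclidean spaces are formal by work of
Arnold, Kontsevich and Lambrechts--Voli\'c \cite{LV}, whereas
Bezrukavnikov \cite{Be} showed that the ordered configuration space
of three or more points on a torus is not. In this article we treat
the same question for graphs.

Let $\Gamma$ be a finite connected graph. A vertex of valency $\ge3$
is called \emph{essential}, and we always assume that there is one.
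The ordered and unordered configuration spaces $C_n\Gamma$ and
$UC_n\Gamma$ are then connected and aspherical \cite{Ab,Gh}. Their
fundamental groups are the pure braid group $P_n\Gamma$ and the braid
group $B_n\Gamma$. We say that $\Gamma$ \emph{contains} $\Gamma'$ if
a subdivision of $\Gamma$ has a subgraph homeomorphic to $\Gamma'$.
Five small graphs will appear:
\begin{itemize}
\item[$T_0$:] the tree with four essential vertices, all trivalent,
one of which is adjacent to the other three;
\item[$S_0$:] a circle with two pendant edges attached at distinct
points;
\item[$S_1$:] the graph $S_0$ with one pendant edge replaced by a
loop;
\item[$S_2$:] a circle with three pendant edges attached at distinct
points;
\item[$\Theta$:] two vertices joined by three edges.
\end{itemize}

Kim, Ko and Park \cite{KKP} proved that for $n\ge5$ the group
$B_n\Gamma$ is a right-angled Artin group if and only if $\Gamma$
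contains neither $T_0$ nor $S_0$. Ko, La and Park \cite{KLP} proved
the corresponding result for $n=4$, with $T_0,S_1,S_2,\Theta$ as the
forbidden graphs. Right-angled Artin groups have formal classifying
spaces, so these theorems supply formal examples. They do not by
themselves supply non-formal ones, since an aspherical formal space
need not have a right-angled Artin fundamental group.

The closest earlier work on non-formality is again \cite{KLP}, where
nonzero triple Massey products are found in 4-braid groups of graphs
without $\Theta$. Part of the case $n=4$ of Theorem~A is therefore
implicit there. An, Drummond-Cole and Knudsen \cite{ADK} studied a
different property, the formality of the chain complex as a module
over the polynomial ring on the edges. Recent work on torsion
\cite{An} and on generation of the cohomology ring in degree one
\cite{Deg} concerns the (co)homology itself. To our knowledge,
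formality had not been decided for general graphs, ordered or
unordered. We prove the following.

\begin{thma}
For $n\ge4$ the following are equivalent:
\begin{itemize}
\item[(1)] $UC_n\Gamma$ is formal;
\item[(2)] $B_n\Gamma$ is 1-formal;
\item[(3)] $B_n\Gamma$ is a right-angled Artin group.
\end{itemize}
For $n\ge5$ they hold exactly when $\Gamma$ contains neither $T_0$
nor $S_0$. For $n=4$ they hold exactly when $\Gamma$ contains none of
$T_0$, $S_1$, $S_2$, $\Theta$.
\end{thma}

\begin{thmb}
For $n\ge5$ the following are equivalent:
\begin{itemize}
\item[(1)] $C_n\Gamma$ is formal;
\item[(2)] $P_n\Gamma$ is 1-formal;
\item[(3)] $\Gamma$ has only one essential vertex.
\end{itemize}
\end{thmb}

\begin{thmc}
Suppose that $\Gamma$ contains $S_0$ and $n\ge5$. Then the rational
graded Lie algebra of the lower central series of $B_n\Gamma$ cannot
be defined by relations of degree less than $n-2$. The same holds for
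the graded algebra associated with the group algebra of $B_n\Gamma$
over any field.
\end{thmc}

The range in Theorem~A is optimal. The 3-braid group of the graph
with two vertices joined by four edges is the closed orientable
surface group of genus 3 \cite{KP}, so the configuration space is
formal while the group is not a right-angled Artin group. Artin
groups are 1-formal \cite{KM}, so the groups excluded by Theorems~A
and~B are not Artin groups of any kind.

Our starting point is the method of \cite{KKP}. For a
commutator-related group $G=F/R$, that paper studies the dual cup
product
$$\Phi_G:R/[F,R]\to[F,F]/[F,[F,F]].$$
It uses two properties of a right-angled Artin group: $\Phi_G$ is
injective, and every triangle of commutator relations is filled by a
3-torus. A violation is found on a small graph and is then shown to
survive in larger graphs. We turn both properties into obstructions
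to 1-formality, and we prove survival by explicit homomorphisms
defined on the braid group of the large graph. No presentation of
that group is needed, and planarity plays no role.

The homomorphisms are constructed in \S\ref{s:two}, where we also
collect the known formal examples. In \S\ref{s:three}, the unfilled
triangle is replaced by a ring of commuting elements. This handles
$T_0$ and $S_2$, as well as pure braid groups of graphs with a bridge
between two essential vertices. In \S\ref{s:four}, we replace
$R/[F,R]$ by its analogue for the completed group algebra and exhibit
relations of high degree that cannot be omitted. This handles $S_0$,
$S_1$ and $\Theta$ and completes the proofs. The cases that remain
open are listed in \S\ref{s:five}.

\section{Discrete configuration spaces and their labelings}
\label{s:two}

\subsection{Discrete configuration spaces}
Let $D_n\Gamma\subset\Gamma^n$ be the union of the products of $n$
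pairwise disjoint closed cells, and let $UD_n\Gamma$ be its quotient
by the symmetric group. If $\Gamma$ is sufficiently subdivided, these
cube complexes are deformation retracts of $C_n\Gamma$ and
$UC_n\Gamma$ \cite{Ab}. We subdivide $\Gamma$ as finely as each
construction requires, and ``edge'' always means an edge of the
subdivision.

A 0-cell places $n$ \emph{particles} on distinct vertices. An
oriented 1-cell is a \emph{move}, in which one particle traverses one
edge. In a \emph{square}, two particles traverse disjoint closed
edges. Paths are composed from left to right. An edge path is
\emph{supported} in a subgraph $K$ if all edges traversed by
particles lie in $K$. We often use the following observation.
\begin{itemize}
\item[$(\ast)$] If a loop $\ell$ and a path $s$ have disjoint
supports, then performing $\ell$ and then $s$ is homotopic to
performing $s$ and then the same motion $\ell$.
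\end{itemize}

An \emph{arc} is an embedded path between two distinct essential
vertices whose interior vertices have valency 2. A \emph{hair} at an
essential vertex $u$ is a short path starting at $u$ whose other
vertices have valency 2. After subdividing, hairs have as many
vertices as we wish, and hairs starting with different edges meet at
most at their initial vertex. By attaching hairs we see that $\Gamma$
contains $S_0$ ($S_2$, respectively) if and only if some circle
passes through two (three, respectively) essential vertices.

\subsection{Labelings and exchanges}
Let $u$ be a vertex and $H$ a group. A \emph{labeling at $u$} assigns
an element of $H$ to each move in which a particle leaves $u$. This
element may depend only on the edge traversed, on the name of the
moving particle, and on how the other particles are distributed among
the components of $\Gamma-u$. In the unordered case particles have no
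names. The reverse move receives the inverse label, and all remaining
moves receive the identity. Homomorphisms that only record what
happens near one vertex have been used before, for instance by
Knudsen \cite{Kn}.

\begin{lem}\label{lem:label}
{\rm(1)} Multiplying labels along edge loops defines a homomorphism
from $P_n\Gamma$ or $B_n\Gamma$ to $H$. In particular, a $\mathbb
Z$-valued labeling is a 1-cocycle.\\
{\rm(2)} Let $x$ and $y$ be $\mathbb Z$-valued labelings at $u$ and
$v$. If no square has $x\ne0$ on one pair of opposite sides and
$y\ne0$ on the other pair, then $[x]\cup[y]=0$. This is always the
case if $u=v$.
\end{lem}

\begin{proof}
At most one of the two edges of a square contains $u$. A particle
traversing an edge that does not contain $u$ stays in one component
of $\Gamma-u$. Hence one pair of opposite sides has trivial labels
and the other pair has equal labels. This proves (1). For (2), the
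value of $x\cup y$ on a square with adjacent sides $m_1,m_2$ is
$x(m_1)y(m_2)-x(m_2)y(m_1)$.
\end{proof}

Let $h_0,h_1,h_2$ be three edges at $u$, and let $w_0,w_1,w_2$ be
their other ends. Their union is a \emph{tripod}. Put two particles
at $w_1$ and $w_2$, keep all others off the tripod, and perform
$$w_1\to u\to w_0,\qquad w_2\to u\to w_1,\qquad w_0\to u\to w_2.$$
This loop in $UD_n\Gamma$ is the \emph{exchange} at $u$. In
$D_n\Gamma$, the exchange is the loop obtained by performing the
motion twice. In the unordered case all particles are called
\emph{marked}. In the ordered case we mark exactly one of the two
exchanged particles. In both cases inspection shows the following.
\begin{itemize}
\item[(E)] During an exchange, $h_1$ is traversed exactly twice by a
marked particle: once towards $u$ while its partner is at $w_2$, and
once away from $u$ while its partner is at $w_0$.
\end{itemize}

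\subsection{Formality}
Let $k$ be a field, $G$ a finitely generated group, and $I$ the
augmentation ideal of $kG$. Put $V=I/I^2=H_1(G;k)$ and $\gr
kG=\bigoplus_j I^j/I^{j+1}$. The algebra $\gr kG$ is a quotient of
the tensor algebra $T(V)$. It is \emph{defined in degrees $\le d$} if
the kernel is generated by homogeneous elements of degree $\le d$.

We call $G$ \emph{quadratic over $k$} if the $I$-adic completion
$\widehat{kG}$ is isomorphic, as a filtered algebra, to the degree
completion of $T(V)/(Q)$ for some subspace $Q\subset V\otimes V$. We
may take the isomorphism to induce the identity on $V$. Then $\gr
kG=T(V)/(Q)$ is defined in degrees $\le2$.

By Quillen \cite{Q1,Q2}, $\widehat{\mathbb QG}$ is the completed
enveloping algebra of the Malcev Lie algebra, and $\gr\mathbb QG$ is
the enveloping algebra of the rational graded Lie algebra of $G$. So
a 1-formal group is quadratic over $\mathbb Q$, and the first
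assertion of Theorem~C follows from the second.

All the formal examples come from the following known results.

\begin{pro}\label{pro:known}
{\rm(1) (Kim--Ko--Park \cite{KKP})} If $\Gamma$ contains neither
$T_0$ nor $S_0$, then $B_n\Gamma$ is a right-angled Artin group for
every $n$.\\
{\rm(2) (Ko--La--Park \cite{KLP})} If $\Gamma$ contains none of
$T_0,S_1,S_2,\Theta$, then $B_4\Gamma$ is a right-angled Artin
group.\\
{\rm(3) (Notbohm--Ray \cite{NR})} The standard classifying space of a
right-angled Artin group, a union of coordinate subtori of a torus,
is formal.\\
{\rm(4) (Ghrist \cite{Gh})} If $\Gamma$ has one essential vertex,
then $C_n\Gamma$ is homotopy equivalent to a graph, and hence is
formal.
\end{pro}

\section{Rings of commuting braids}\label{s:three}

\subsection{The first obstruction}
A \emph{ring} in a group $G$ consists of elements
$\gamma_0,\ldots,\gamma_m,\pi$ such that $\gamma_{j-1}$ commutes with
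$\gamma_j$ for $1\le j\le m$ and $\gamma_m=\pi\gamma_0\pi^{-1}$. The
next proposition is a form of the tangent cone obstruction of
Dimca--Papadima--Suciu \cite{DPS}. We give a direct proof that works
over every field.

\begin{pro}\label{pro:ring}
Let $\gamma_0,\ldots,\gamma_m,\pi$ be a ring in a finitely generated
group $G$. Let $\xi,p\in H^1(G;\mathbb Z)$ satisfy $\xi\cup p=0$.
Suppose that, in $k$,
$$\xi(\gamma_j)\ne0\ \text{ for all }j,\qquad p(\gamma_0)=0,\qquad
p(\pi)\ne0.$$
Then $G$ is not quadratic over $k$.
\end{pro}

\begin{proof}
Suppose that $\widehat{kG}$ is the completion of $T(V)/(Q)$. Since
$\xi\cup p=0$, there is a homomorphism from $G$ to the unipotent
upper triangular $3\times3$ matrices with superdiagonal entries $\xi$
and $p$. The induced map from $I^2/I^3=(V\otimes V)/Q$ to the corner
entry is $\xi\otimes p$. So $\xi\otimes p$ vanishes on $Q$. The class
$\xi$ is pulled back from a circle, so $\xi\cup\xi=0$, and
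$\xi\otimes\xi$ vanishes on $Q$ as well. Therefore
$$w\longmapsto s\begin{pmatrix}\xi(w)&p(w)\\0&0\end{pmatrix},
\qquad w\in V,$$
extends to a continuous homomorphism $\widehat{kG}\to M_2(k[[s]])$.
It gives an action of $G$ on the field $k((s))$ by affine maps
$z\mapsto\lambda(\gamma)z+\mu(\gamma)$, where
$$\lambda(\gamma)\equiv1+s\xi(\gamma),\qquad
\mu(\gamma)\equiv sp(\gamma)\pmod{s^2}.$$

Each $\gamma_j$ has exactly one fixed point, because
$\lambda(\gamma_j)\ne1$. Consecutive $\gamma_j$ commute, so they all
have the same fixed point
$$z_0=\mu(\gamma_0)/(1-\lambda(\gamma_0))\in sk[[s]].$$
The fixed point of $\gamma_m$ is also $\pi z_0$. Thus $\pi$ fixes
$z_0$, and $\mu(\pi)=(1-\lambda(\pi))z_0$ is divisible by $s^2$. This
contradicts $p(\pi)\ne0$.
\end{proof}

Rings in braid groups arise as follows. Let $c_0,\ldots,c_m=c_0$ be
0-cells, let $s_j$ be a path from $c_{j-1}$ to $c_j$, and let
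$\ell_j$ be a loop at $c_j$, with $\ell_m=\ell_0$. Assume that for
each $j\ge1$ the support of $\ell_j$ is disjoint from those of $s_j$
and $\ell_{j-1}$. Put
\begin{equation}\label{eq:ring}
\gamma_j=(s_1\cdots s_j)\,\ell_j\,(s_1\cdots s_j)^{-1},\qquad
\pi=s_1\cdots s_m.
\end{equation}
By $(\ast)$, the motion $\ell_j$ may be performed at $c_{j-1}$
instead of $c_j$, and there it commutes with $\ell_{j-1}$. So
\eqref{eq:ring} is a ring.

\subsection{Graphs containing $T_0$ or $S_2$ but not $\Theta$}
\label{ss:three}
In this subsection $\Gamma$ does not contain $\Theta$, so every block
of $\Gamma$ is an edge or a circle. In particular, at most two edges
at a vertex $u$ lead into any one component of $\Gamma-u$.

Both cases use the same ring. Take disjoint tripods $Y_1,Y_2,Y_3$ at
essential vertices $u_1,u_2,u_3$. We say that \emph{a pair is at
$u_i$} if the vertices $w_1,w_2$ of $Y_i$ are occupied. Start with
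pairs at $u_1$ and $u_2$. Any other particles stay fixed throughout.
Moving one particle at a time, let
\begin{itemize}
\item[] $s_1$ take the pair at $u_1$ to $u_3$, avoiding $Y_2$;
\item[] $s_2$ take the pair at $u_2$ to $u_1$, avoiding $Y_3$;
\item[] $s_3$ take the pair at $u_3$ to $u_2$, avoiding $Y_1$.
\end{itemize}
The routes are specified in each proof. Let
$\ell_0,\ell_1,\ell_2,\ell_3$ be the exchanges at $u_1,u_2,u_3,u_1$.
Then \eqref{eq:ring} is a ring in $B_n\Gamma$.

\begin{lem}\label{lem:T0}
Suppose that $\Gamma$ contains $T_0$ but neither $\Theta$ nor $S_2$,
and that $n\ge4$. Then $B_n\Gamma$ is not quadratic over any field.
\end{lem}

\begin{proof}
Let $o$ be the central vertex of a copy of $T_0$. Three arcs join $o$
to distinct essential vertices $u_1,u_2,u_3$. Let $\Gamma_i$ be the
component of $\Gamma-o$ containing $u_i$. These components are
distinct, since otherwise a circle would pass through $o$ and two of
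the $u_i$.

Let $W_i\subset\Gamma_i$ be the union of the components of
$\Gamma-u_i$ that do not contain $o$. It is nonempty because $u_i$ is
essential. Choose $Y_i$ with $w_2\in W_i$ and $w_0\notin W_i$. Park
$n-4$ particles in $W_3$, beyond $w_2$ on the hair through it. Form
the ring above, where a particle travelling from $u_i$ to $u_j$ stays
in $\Gamma_i$ until it reaches $o$, and then stays in $\Gamma_j$.

Put $(n_1,n_2,n_3)=(2,2,n-2)$. Let $x_i$ be the labeling at $u_i$
that gives the value 1 to a move leaving $u_i$ along $h_1$ if at
least $n_i-1$ other particles lie in $W_i$, and gives 0 otherwise. By
(E), $x_i$ has value $-1$ on the exchange at $u_i$. It vanishes on
the other two exchanges. So $\xi=[x_1+x_2+x_3]$ has value $-1$ on
every $\gamma_j$.

Let $p_1$ be the labeling at $o$ that gives 1 to a move from $o$ into
$\Gamma_1$ if, among the other particles, exactly one lies in
$\Gamma_1$ and at least two lie in $\Gamma_2$. It gives 0 to all
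other moves leaving $o$. Define $p_2$ by interchanging $\Gamma_1$ and
$\Gamma_2$. Let $f$ be the indicator function of the 0-cells having
at least two particles in each of $\Gamma_1$ and $\Gamma_2$. Then
$\delta f=p_1+p_2$, and we set $p=[p_1]=-[p_2]$.

Consider a square in which one particle traverses an edge at $o$, and
$x_i\ne0$ on the other pair of sides. Then at least $n_i$ of the
remaining particles lie in $\Gamma_i$. For $i=1$ this forces $p_1=0$
on the square, and for $i=2$ it forces $p_2=0$. For $i=3$ it forces
$p_1=0$, since there are not three further particles for
$\Gamma_1\cup\Gamma_2$. Lemma~\ref{lem:label}(2) gives $\xi\cup p=0$.

Finally, $p(\gamma_0)=0$ because $\ell_0$ has no move at $o$. The
only move of $\pi$ on which $p_1$ is nonzero is the one in $s_1$ that
takes the first particle of the pair from $\Gamma_1$ to $o$. So
$p(\pi)=-1$, and Proposition~\ref{pro:ring} applies.
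\end{proof}

\begin{lem}\label{lem:S2}
If $\Gamma$ contains $S_2$ but not $\Theta$, then $B_4\Gamma$ is not
quadratic over any field of characteristic $\ne2$.
\end{lem}

\begin{proof}
Let $C$ be an oriented circle through essential vertices
$u_1,u_2,u_3$. Choose $Y_i$ with $h_0,h_1\subset C$. Since $C$ is a
block, the component $W_i$ of $\Gamma-u_i$ containing $w_2$ is
disjoint from $C$. Form the ring above, with each pair travelling
along the part of $C$ that avoids the third vertex.

Let $x_i$ label a move leaving $u_i$ along $h_1$ by the number of
other particles in $W_i$, and label the other moves by 0. By (E), the
class $\xi=[x_1+x_2+x_3]$ has value $-1$ on every $\gamma_j$.

Let $p_i$ count the net number of particles leaving $u_i$ along the
forward edge of $C$. Deleting the forward edges at $u_i$ and $u_j$
cuts $\Gamma$ into two pieces, and $p_i-p_j$ is the coboundary of the
number of particles in one of them. So the $p_i$ represent one class
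$p$, and
$$\xi\cup p=\sum_i[x_i]\cup[p_i]=0$$
by Lemma~\ref{lem:label}(2). We have $p(\gamma_0)=p_2(\ell_0)=0$.
Along $\pi$, each of the three parts of $C$ is traversed by two
particles, always in the same direction. Thus $p(\pi)=\pm2$, and
Proposition~\ref{pro:ring} applies.
\end{proof}

\subsection{Pure braid groups of graphs with a bridge}

\begin{lem}\label{lem:bridge}
Suppose that some arc of $\Gamma$ lies on no circle and that $n\ge5$.
Then $P_n\Gamma$ is not quadratic over any field.
\end{lem}

\begin{proof}
Let the arc $e$ join $u$ to $v$. Deleting its interior leaves two
components $\Gamma_u\ni u$ and $\Gamma_v\ni v$. Choose tripods at $u$
and $v$ with $h_0\subset e$, and extend their other edges to hairs.
Choose vertices $q_1,q_2,q_3$ of $e$ between the two tripods, in this
order from $u$ to $v$.

In the 0-cell $c_0$, the particles $1,2,3$ sit at $q_1,q_2,q_3$.
Particle 4 rests on a hair at $u$ and particle 5 on a hair at $v$,
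both outside the tripods. The remaining particles are parked at the
far end of a hair. The marked particles are 4 at $u$ and 5 at $v$.

We use four motions. The loop $\alpha$ brings particle 4 and the
particle at $q_1$ to the tripod at $u$, exchanges them, and retraces
its way. The loop $\beta$ does the same at $v$ with particle 5 and
the particle at $q_3$. The path $\sigma_u$ swaps the particles at
$q_1$ and $q_2$ by way of the tripod at $u$. The path $\sigma_v$
swaps those at $q_2$ and $q_3$ by way of the tripod at $v$. The
support of $\beta$ is disjoint from those of $\alpha$ and $\sigma_u$,
and the support of $\alpha$ is disjoint from that of $\sigma_v$.

Let $(s_j,\ell_j)=(\sigma_u,\beta)$ for $j=1,3,5$, let
$(s_j,\ell_j)=(\sigma_v,\alpha)$ for $j=2,4,6$, and let
$\ell_0=\alpha$. The particles at $q_1q_2q_3$ are successively
\begin{equation}\label{eq:hexagon}
123,\quad213,\quad231,\quad321,\quad312,\quad132,\quad123.
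\end{equation}
So $c_6=c_0$, and \eqref{eq:ring} is a ring in $P_n\Gamma$.

Let $x$ label a move in which particle 4 leaves $u$ along $h_1$ by
the number of other particles in the component of $\Gamma-u$
containing $v$, and label the other moves by 0. Define $y$
symmetrically at $v$, using particle 5. By (E), the class
$\xi=[x+y]$ has value 1 on every $\gamma_j$.

Next we find a class represented both at $u$ and at $v$. Let $t_u$
give 1 to the moves in which particle 2 leaves $u$ along $e$ while
particle 1 is in $\Gamma_u$. Let $t_v$ give 1 to the moves in which
particle 1 arrives at $v$ along $e$ while particle 2 is in
$\Gamma_v$. Apart from these moves and their reverses, all labels are
0. These are labelings at $u$ and at $v$.

Project $\Gamma$ onto $e$ by collapsing $\Gamma_u$ and $\Gamma_v$.
Let $f$ be 1 on a 0-cell if the projection of particle 1 is strictly
closer to $u$ than that of particle 2, and 0 otherwise. The two
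projections can coincide only at $u$ or $v$, so $\delta f=t_u-t_v$.
Put $p=[t_u]=[t_v]$. By Lemma~\ref{lem:label}(2),
$$\xi\cup p=[x]\cup[t_u]+[y]\cup[t_v]=0.$$

We have $p(\gamma_0)=t_v(\alpha)=0$. The cocycle $t_u$ vanishes along
$\sigma_v$ and agrees with $\delta f$ along $\sigma_u$. By
\eqref{eq:hexagon}, $f$ changes by $-1,0,0$ along $s_1,s_3,s_5$.
Hence $p(\pi)=-1$, and Proposition~\ref{pro:ring} applies.
\end{proof}

\section{Graphs containing $S_0$}\label{s:four}
The braid group of $S_0$ has relators of the form
$[\alpha,g^j\beta g^{-j}]$ for several values of $j$. These have the
same image under $\Phi_G$, which is how $\Phi_G$ fails to be
injective in \cite[\S4.1]{KKP}. We show that their iterated
differences remain indispensable in the completed group algebra, for
every graph containing $S_0$. The test by unipotent matrices modulo a
corner entry goes back to Dwyer \cite{Dw}.

\subsection{The second obstruction}
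Let $G$ be finitely generated and let $\tau:G\to\mathbb Z$ be a
homomorphism. Suppose that we have homomorphisms $G\to
GL_2(k[T^{\pm1}])$ of the form
\begin{equation}\label{eq:phi}
\varphi_1(\gamma)=
\begin{pmatrix}1&a(\gamma)\\0&T^{\tau(\gamma)}\end{pmatrix},\qquad
\varphi_2(\gamma)=
\begin{pmatrix}T^{\tau(\gamma)}&b(\gamma)\\0&1\end{pmatrix}.
\end{equation}
A pair $\alpha,\beta\in G$ is \emph{separated} if
$$\varphi_1(\alpha)\ne1,\qquad\varphi_2(\alpha)=1,\qquad
\varphi_1(\beta)=1,\qquad\varphi_2(\beta)\ne1.$$
Then $\tau(\alpha)=\tau(\beta)=0$ and $a(\alpha)b(\beta)\ne0$.

\begin{pro}\label{pro:deep}
Let $\alpha,\beta$ be a separated pair.\\
{\rm(1)} Suppose that $\tau(g)=\pm1$, that $r\ge1$, and that $\alpha$
commutes with $g^j\beta g^{-j}$ for $0\le j\le r$. Then $\gr kG$ is
not defined in degrees $\le r+1$.\\
{\rm(2)} Suppose that $\alpha$ and $\beta$ commute and are linearly
dependent in $H_1(G;k)$. Then $\gr kG$ is not defined in degrees
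$\le2$.\\
In either case $G$ is not quadratic over $k$.
\end{pro}

\begin{proof}
Lifting a basis of $V$ gives a presentation $\widehat{kG}=\widehat
F/J$, where $\widehat F$ is a ring of noncommutative formal power
series. Let $\fm$ be its maximal ideal. The initial forms of the
elements of $J$ span the kernel of $T(V)\to\gr kG$. If that kernel is
generated in degrees $\le d$, then removing initial forms one degree
at a time gives
\begin{equation}\label{eq:J}
J\cap\fm^{d+1}\subset\fm J+J\fm+\fm^M\qquad\text{for every }M.
\end{equation}
For $d=2$, this is the counterpart of the injectivity of $\Phi_G$.

Write $\tilde\gamma\in1+\fm$ for a lift of $\gamma\in G$, and put
$[X,Y]=XY-YX$. In case (1), let $d=r+1$ and
$$\rho=\big[\tilde\alpha,(\Ad_{\tilde g}-1)^r(\tilde\beta-1)\big].$$
This is an integral combination of the elements $[\tilde\alpha,\tilde
g^j\tilde\beta\tilde g^{-j}]$ with $0\le j\le r$, so $\rho\in J$. The
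operator $\Ad_{\tilde g}-1$ maps $\fm^i$ into $\fm^{i+1}$, so
$\rho\in\fm^{d+1}$. In case (2), let $d=2$, $r=0$, $g=1$ and
$\rho=[\tilde\alpha,\tilde\beta-1]$. Again $\rho\in J\cap\fm^{d+1}$,
since the linear parts of $\tilde\alpha$ and $\tilde\beta$ are
dependent. We show that $\rho$ violates \eqref{eq:J}.

Choose $m$ so large that the nonzero Laurent polynomial
$$\omega=a(\alpha)\,(T^{\tau(g)}-1)^r\,b(\beta)$$
is nonzero in $E=k[T^{\pm1}]/((T-1)^m)$. For $r=0$ the middle factor
is omitted. Let $\fn$ be the nilpotent algebra of matrices
$$\begin{pmatrix}0&*&*\\0&\nu&*\\0&0&0\end{pmatrix}
\quad\text{over }E,\qquad\nu\in(T-1)E.$$
Put $N=k\cdot1\oplus\fn$, and let $Z\subset\fn$ be the ideal of
matrices whose only possible nonzero entry is the upper right corner.
Then $\fn Z=Z\fn=0$. By \eqref{eq:phi}, the matrices
$$L(\gamma)=\begin{pmatrix}1&a(\gamma)&0\\
0&T^{\tau(\gamma)}&b(\gamma)\\0&0&1\end{pmatrix}$$
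define a homomorphism $G\to1+\fn/Z$. It extends to $\widehat{kG}\to
N/Z$. By freeness, this lifts to a continuous homomorphism
$\theta:\widehat F\to N$ with $\theta(\fm)\subset\fn$ and
$\theta(J)\subset Z$. So $\theta$ kills the right side of
\eqref{eq:J} for large $M$.

On the other hand, $\theta(\tilde\gamma)\equiv L(\gamma)$ modulo $Z$,
and elements of $Z$ do not affect commutators or conjugation. Let
$E_{ij}$ denote the matrix units. Then
$$L(\alpha)-1=a(\alpha)E_{12},\qquad L(\beta)-1=b(\beta)E_{23},$$
and modulo $Z$, conjugation by $L(g)$ multiplies $EE_{23}$ by
$T^{\tau(g)}$. Therefore $\theta(\rho)=\omega E_{13}\ne0$.
\end{proof}

\subsection{Homomorphisms from the two ends of a path}\label{ss:ends}
Let $e$ be an embedded path between distinct essential vertices $u$
and $v$. Let $W$ be the component of $\Gamma-\{u,v\}$ containing its
interior. We assume that the two end edges of $e$ are the only edges
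joining $W$ to $\{u,v\}$. This holds for every arc. At each of $u$
and $v$, let $h_0$ be the edge of $e$ and let $h_1$ be another edge.

Define a labeling $\varphi_1$ at $u$ and a labeling $\varphi_2$ at
$v$ as follows. Any particle leaving $u$ along $h_0$ contributes
$\operatorname{diag}(1,T)$ to $\varphi_1$. Any particle leaving $v$
along $h_0$ contributes $\operatorname{diag}(T^{-1},1)$ to
$\varphi_2$. At either vertex, a marked particle leaving along $h_1$
contributes $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}
\right)$. All other labels are trivial.

\begin{lem}\label{lem:ends}
The homomorphisms $\varphi_1,\varphi_2$ have the form
\eqref{eq:phi}, where $\tau$ is the net number of particles entering
$W$ from $u$. Moreover, $\varphi_1$ is nontrivial on an exchange at
$u$ whose tripod has the given edges $h_0,h_1$. The same holds for
$\varphi_2$ at $v$.
\end{lem}

\begin{proof}
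Along a loop, the net number of particles entering $W$ from $u$
equals the net number leaving $W$ towards $v$. This proves the first
assertion. By (E), the image of the exchange is in both cases
$$\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\begin{pmatrix}1&T^{-1}\\0&1\end{pmatrix}\ne1.\qedhere$$
\end{proof}

\subsection{Braids that circulate}

\begin{lem}\label{lem:S0}
Let $k$ be any field.\\
{\rm(1)} If $\Gamma$ contains $S_0$ and $n\ge5$, then $\gr
kB_n\Gamma$ is not defined in degrees $\le n-3$.\\
{\rm(2)} If $\Gamma$ contains $S_0$ and $n\ge5$, then $P_n\Gamma$ is
not quadratic over $k$.\\
{\rm(3)} If $\Gamma$ contains $S_1$, then $B_4\Gamma$ is not
quadratic over $k$.
\end{lem}

\begin{proof}
(1) Let $C$ be a circle through at least two essential vertices, and
let $e\subset C$ be an arc from $u$ to $v$. At each of $u,v$, choose
a tripod with $h_0\subset e$ and $h_2\subset C$, and extend $h_1$ to
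a hair. Let $K_u$ be the union of the tripod and the hair at $u$, and
define $K_v$ likewise. These two subgraphs are disjoint.

Put two particles on each hair, off $C$. Let $\alpha$ be the loop
supported in $K_u$ that brings the two particles there to the tripod,
exchanges them, and retraces its way. Define $\beta$ in $K_v$
likewise. By Lemma~\ref{lem:ends}, $\alpha$ and $\beta$ form a
separated pair.

There remain $r=n-4$ \emph{extra} particles. For $0\le j\le r$,
choose a 0-cell $c_j$ with $j$ extra particles on $e$ and $r-j$ on
$C-e$, all outside $K_u\cup K_v$. We use $c_0$ as the base point.
Since $C-K_v$ is an interval, there is a path $U_j$ from $c_0$ to
$c_j$ that moves only extra particles and is supported in $C-K_v$.
Along it, a net number $j$ of particles enter $e$ from $u$. Similarly
there is such a path $V_j$ supported in $C-K_u$.

By $(\ast)$, the motions $\alpha$ and $\beta$ performed at $c_j$ are
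homotopic to $V_j^{-1}\alpha V_j$ and $U_j^{-1}\beta U_j$, and they
commute. Hence $\alpha$ commutes with $g_j\beta g_j^{-1}$, where
$g_j=V_jU_j^{-1}$.

The loops $g_j$ lie in the image of $\pi_1(UC_rC)$, which is a cyclic
group \cite{Mo}, and $\tau(g_j)=-j$. So $\tau$ is injective on this
image, and $g_j=g_1^j$. Now Proposition~\ref{pro:deep}(1) applies
with $g=g_1$ and $r+1=n-3$.

(2) Use the same construction with $r=1$, parking $n-5$ particles at
the far end of a hair. Mark one particle of each exchanged pair. The
exchanges are loops in $D_n\Gamma$. So is $g_1$, because there is
only one extra particle. Thus $\alpha$ commutes with $\beta$ and with
$g_1\beta g_1^{-1}$ in $P_n\Gamma$, and
Proposition~\ref{pro:deep}(1) applies.

(3) There are circles $C$ and $C'$ meeting in a single vertex $u$,
such that $C$ has another essential vertex. Let $e\subset C$ be an
arc from $u$ to $v$. Define $K_v$ and $\beta$ as in (1). Put $K_u=C'$
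and let $h_1$ be an edge of $C'$ at $u$. Let $\alpha$ move a single
particle, resting on $C'-u$, once around $C'$. It traverses $h_1$
once and never traverses $h_0$, so $\varphi_1(\alpha)\ne1$. The pair
$\alpha,\beta$ is separated and uses three particles. One extra
particle is left, and the argument of (1) applies with $r=1$.
\end{proof}

\begin{lem}\label{lem:Theta}
If $\Gamma$ contains $\Theta$, then $B_4\Gamma$ is not quadratic over
any field.
\end{lem}

\begin{proof}
Some block of $\Gamma$ is neither an edge nor a circle. Let $e$ be
the last ear in an open ear decomposition of this block, and let
$u,v$ be its ends. The interior vertices of $e$ have valency 2 in the
block, so $e$ satisfies the assumption of \S\ref{ss:ends}. The union
of the earlier ears is 2-connected, so it contains a circle $C$
through $u$ and $v$. We identify $C\cup e$ with $\Theta$.

Let $\alpha$ and $\beta$ be the exchanges in the tripods of $\Theta$
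at $u$ and $v$, with $h_0\subset e$. They are based at a common
0-cell and commute by $(\ast)$. By Lemma~\ref{lem:ends}, they form a
separated pair.

By \cite[\S4.1]{KKP}, $B_4\Theta$ has a presentation with three
generators whose relators are commutators. So
$H_1(B_4\Theta)\cong\mathbb Z^3$. Adding the trajectories of the
particles defines a homomorphism
$$H_1(B_4\Theta)\to H_1(\Theta)\cong\mathbb Z^2.$$
It is onto, as one sees by placing all particles on a circle and
shifting them cyclically by one position. Its kernel is therefore
cyclic, and it contains the classes of $\alpha$ and $\beta$. Hence
these classes are dependent in $H_1(B_4\Gamma;k)$, and
Proposition~\ref{pro:deep}(2) applies.
\end{proof}

\subsection{Proofs of the theorems}
Theorem~C is Lemma~\ref{lem:S0}(1).

\begin{proof}[Proof of Theorem~A]
Since $UC_n\Gamma$ is aspherical, (3) implies (1) by
Proposition~\ref{pro:known}(3). Also (1) implies (2). Assume (2), so
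that $B_n\Gamma$ is quadratic over $\mathbb Q$.

Let $n\ge5$. By Lemma~\ref{lem:S0}(1), $\Gamma$ does not contain
$S_0$. So it contains neither $\Theta$ nor $S_2$, and by
Lemma~\ref{lem:T0} it does not contain $T_0$.

Let $n=4$. Lemmas~\ref{lem:Theta}, \ref{lem:S0}(3), \ref{lem:S2}
and~\ref{lem:T0} exclude $\Theta$, $S_1$, $S_2$ and $T_0$, in this
order.

In both cases, the absence of the listed graphs implies (3) by
Proposition~\ref{pro:known}(1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{pro:known}(4), (3) implies (1), and (1) implies
(2). If $\Gamma$ has two essential vertices, then it has an arc. If
this arc lies on no circle, Lemma~\ref{lem:bridge} applies. Otherwise
$\Gamma$ contains $S_0$, and Lemma~\ref{lem:S0}(2) applies. In either
case $P_n\Gamma$ is not 1-formal.
\end{proof}

The proofs show more than the failure of 1-formality. For $n\ge5$,
the groups excluded by Theorems~A and~B are not quadratic over any
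field. For $n=4$, the same holds in Theorem~A over every field of
characteristic $\ne2$.

\section{Conjectures}\label{s:five}
We have not classified the formal spaces $UC_n\Gamma$ for $n\le3$, or
the formal spaces $C_n\Gamma$ for $n\le4$. For $n\le3$, surface
groups such as the one in the introduction show that the answer must
take a different form. In the remaining ordered case we expect the
pattern of Theorem~A.

\begin{con}
The space $C_4\Gamma$ is formal if and only if $P_4\Gamma$ is a
right-angled Artin group.
\end{con}

Theorem~C gives a lower bound for the degrees of defining relations
that is linear in $n$. We expect that this is the correct order of
growth.

\begin{con}
For every graph $\Gamma$ there is a constant $c$ such that
$\gr\mathbb QB_n\Gamma$ is defined in degrees $\le cn$ for all $n$.
\end{con}

\end{document}
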